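\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\V{\mathcal V}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\cR{\mathcal R}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[The Otal--Rosas inequality in all dimensions]
{The Otal--Rosas inequality for geometrically finite hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of small eigenvalues of a geometrically finite real
hyperbolic manifold by minus its Euler characteristic plus a multiple of the
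intrinsic volumes of degree at least three of its convex core.
The topological term is sharp in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An eigenvalue of the Laplacian of a real hyperbolic manifold of dimension $m$
is \emph{small} if it does not exceed $\lambda_0=(m-1)^2/4$.
Two kinds of bounds are known for the number $N(\lambda_0)$ of small
eigenvalues, counted with multiplicity.
For surfaces there is the sharp topological inequality $N(\lambda_0)\le-\chi$
of Otal and Rosas.
In higher dimensions there are bounds by a volume, with constants that are not
sharp.
We prove one inequality which contains both kinds.

Let $M=\Gamma\backslash H$ be geometrically finite, where $H$ is real
hyperbolic space of dimension $m\ge2$ and $\Gamma$ is torsion-free and
non-elementary.
Let $C$ be the convex core of $M$ and $U_R(C)$ its $R$-neighborhood.
The Steiner formula
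\begin{align}\label{steiner}
 \vol U_R(C)=V_m+\sum_{j=0}^{m-1}V_j\int_0^R\cosh^j(r)\sinh^{m-1-j}(r)\,dr
\end{align}
defines the \emph{intrinsic volumes} $V_j\ge0$ of $C$, where $V_m=\vol C$.
We set
\begin{align*}
 \V=\V(M)=V_3+\dots+V_m .
\end{align*}
This number measures how far $C$ is from being two-dimensional.
It is zero for $m=2$, and it is the volume of $C$ for $m=3$.

\begin{theo}\label{main}
There is a constant $c(m)$ such that, for all $M$ as above,
\begin{align*}
 N(\lambda_0)\le-\chi(M)+c(m)\,\V(M).
\end{align*}
In particular, $N(\lambda_0)\le-\chi(M)$ whenever $\V(M)<1/c(m)$.
\end{theo}

The first term cannot be lowered, in any dimension and for any negative value
of the Euler characteristic.

\begin{theo}\label{sharp}
For all $m\ge3$, $k\ge1$, and $v>0$, there is an $M$ as above with
\begin{align*}
 \V(M)<v \quad\text{and}\quad N(\lambda_0)=-\chi(M)=k.
\end{align*}
\end{theo}

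The second term has the right order as well, since $N(\lambda_0)$ grows
linearly along the cyclic coverings associated with a non-zero integral
cohomology class of degree one on a closed manifold.

For $m=2$, Theorem \ref{main} is the theorem of Otal and Rosas \cite{OR},
in the generality obtained by Ballmann, Matthiesen, and Mondal \cite{BMM}.
For manifolds of finite volume, it is the constant curvature case of the bound
of Buser, Colbois, and Dodziuk \cite{BCD};
see \cite{BP26} for recent work on finite volume and variable curvature.

In infinite volume, the finiteness of $N(\lambda_0)$ goes back to Lax and
Phillips \cite{LP}, and Li \cite{Li} proved it for geometrically finite
quotients of all rank one symmetric spaces.
Hamenst\"adt \cite{Ha} bounded the number of eigenvalues below
$\lambda_0-\ve$ exponentially in $\vol U_1(C)$.
Ballmann and Polymerakis \cite{BP21} improved this to
$c(m,\ve)\vol U_1(C)$.
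They point out that Li's argument does not seem to yield a bound, and that
sharp estimates are not known beyond the case of surfaces.
These two remarks are our starting point.
Compared with their estimate, Theorem \ref{main} removes $\ve$,
discards the terms $V_0$ and $V_1$ of $\vol U_1(C)$,
and replaces $V_2$ by the Euler characteristic with its optimal coefficient.
On the other hand, \cite{BP21} covers variable curvature and vector bundles,
which we do not treat, and our $c(m)$ is not explicit.

\subsection{Two consequences}
The case $m=3$ reads as follows.

\begin{coro}
There is a universal constant $c$ such that every non-elementary geometrically
finite hyperbolic three-manifold has at most $-\chi(M)+c\vol C$ eigenvalues in
$[0,1]$.
In particular, a quasi-Fuchsian manifold of genus $g$ with $\vol C<1/c$ has at
most $2g-2$ of them.
\end{coro}

Secondly, $\V(M)$ and $|\chi(M)|$ are bounded by multiples of $\vol U_1(C)$,
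by \eqref{steiner} and by Lemma \ref{cover} applied to the thick part of $C$.
Hence $N(\lambda_0)\le c'(m)\vol U_1(C)$ in all dimensions.

\subsection{Remarks on the proof}
Outside the thin part and at most $c\V$ unit balls, the core is close to a
surface $F$, and $M$ looks like the normal bundle of $F$.
Each exceptional ball costs a bounded number of eigenvalues.
For this we use Neumann eigenvalues of small balls and cutoff functions pulled
back from the core, as in \cite{BCD,BP21}.

The remaining functions are averaged over the fibers of the normal bundle.
The Borsuk--Ulam argument of S\'evennec \cite{Se} and Otal--Rosas then
produces a function whose average has only topologically simple nodal domains.
The difficulty is that $M$ agrees with the model only approximately, and that
at $\lambda_0$ there is no spectral gap to absorb the errors.
We therefore use the model only near the nodal set, where the vanishing of the
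function provides a definite gain.
This is Proposition \ref{key}, the main step.

Because of \cite{OR,BMM}, we assume $m\ge3$ from now on.

\section{Preparations}

We put $\rho=(m-1)/2$ and use the hyperboloid model $H\subseteq\R^{m,1}$,
in which ideal points are represented by null vectors.
The limit set of $\Gamma$ is denoted by $\Lambda$.
Subsets of $M$ and functions on $M$ keep their names when lifted to $H$.
Thus $C$ also denotes the convex hull of $\Lambda$.

\subsection{The convex core}
Let $r$ be the distance to $C$ and $\pi$ the nearest point projection to $C$.
Outside $C$, the function $r$ is locally $C^{1,1}$, and the principal
curvatures of its level sets lie between $\tanh r$ and $\coth r$.
Furthermore, $|d\pi|\le\sech r$ and
\begin{align}\label{obtuse}
 |\la\xi,x\ra|\ge\cosh r(x)\,|\la\xi,\pi x\ra|
 \quad\text{for all $\xi\in C\cup\Lambda$.}
\end{align}
Formula \eqref{steiner} has a local version, for any closed convex subset $C$
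of $H$ and Borel set $A\subseteq C$.
It expresses $\vol(U_R(C)\cap\pi^{-1}A)$ in the same way through non-negative
measures $\Phi_j(A)$; see \cite{Ko}.
By this formula, the $\Phi_j$ are weakly continuous under local Hausdorff
convergence of convex sets.
On the relative interior of a convex set of dimension $j$,
the measure $\Phi_j$ is a positive multiple of $j$-dimensional volume,
and the others vanish.
We set $\Phi=\Phi_3+\dots+\Phi_m$.
Its total mass on $M$ is $\V$.

\subsection{The quadratic form}
For $u\in H^1(M)$, let
\begin{align*}
 Q(u)=\int_M|\nabla u|^2-\rho^2u^2 .
\end{align*}
We introduce $Y=\nabla\log\sech^\rho r$, the operator $Du=\nabla u-uY$, and
\begin{align*}
 \D(u)=\int_M\big(|Du|-\rho\sech(r)|u|\big)_+^2 .
\end{align*}
Both $Q$ and $\D$ are continuous on $H^1(M)$.

Let $e_\xi$ be the unit vector field pointing to the ideal point $\xi$.
In the Klein model centered at $x$, the set $C$ is the convex hull of the
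$e_\xi(x)$, $\xi\in\Lambda$, and $Y(x)/\rho$ is its point closest to the
origin.
Hence $Y(x)$ is a convex combination of the vectors $\rho e_\xi(x)$,
and any such combination $X$ satisfies
\begin{align}\label{klein}
 |X-Y|^2\le|X|^2-|Y|^2\le\rho^2\sech^2r .
\end{align}
We call an open subset of $M$ \emph{elementary} if each component of its
preimage in $H$ has an elementary stabilizer in $\Gamma$.

\begin{lem}\label{forms}
For all $u\in H^1(M)$, we have
$Q(u)\ge\int|Du|^2-\rho^2\int\sech^2(r)u^2$.

On an elementary open set $O$, there is a vector field $X$, of the form
$\frac\rho2(e_\xi+e_{\xi'})$ with $\xi,\xi'\in\Lambda$ on each component of
the preimage of $O$, such that
\begin{align*}
 Q(u)\ge\int_O|\nabla u-uX|^2
\end{align*}
for all compactly supported Lipschitz functions $u$ vanishing outside $O$.
\end{lem}

\begin{proof}
We use the identity
$\int|\nabla u-uX|^2=\int|\nabla u|^2+(\dive X+|X|^2)u^2$.
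The lower bound on the principal curvatures gives
$\dive Y+|Y|^2\le-\rho^2\tanh^2r$, which proves the first claim.
An elementary subgroup of $\Gamma$ preserves a set
$\{\xi,\xi'\}\subseteq\Lambda$, where $\xi=\xi'$ is allowed.
The corresponding field descends to the component of $O$ in question and
satisfies $\dive X=-2\rho^2$ and $|X|\le\rho$.
\end{proof}

\subsection{The thin part}
Let $\iota(x)$ be the minimum of $d(x,\gamma x)$ over $\gamma\ne1$ in
$\Gamma$.
It is a $2$-Lipschitz function.
Packing translates of an embedded ball about $x$ under the powers of a
shortest element at $x'$ gives, for some $a(m)>0$,
\begin{align}\label{inj}
 \iota(x')\ge a(m)\,e^{-(m-1)d(x,x')}\min\{\iota(x),1\}^m .
\end{align}
By geometric finiteness, $C\cap\{\iota\ge\ve\}$ is compact for all $\ve>0$,
and $M$ has the homotopy type of a finite complex \cite{Bo}.

Let $2\ve$ be less than the Margulis constant and less than one.
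The components of $\{\iota<\ve\}\subseteq H$ are the non-empty sets
\begin{align*}
 T(G)=\bigcup\nolimits_{\gamma\in G\setminus\{1\}}\{x\mid d(x,\gamma x)<\ve\},
\end{align*}
where $G$ is a maximal elementary subgroup of $\Gamma$ \cite{BGS,Bo}.
Distinct such groups intersect trivially.
Moving towards the axis or the parabolic fixed point of $G$ preserves
$C\cap T(G)$, and pushes any compact subset of it into one of the convex sets
in the union.
Hence $C\cap T(G)$ is contractible.

For a subset $A$ of $M$, let $\|A\|$ be the sum of the $L^2$-Betti numbers of
its preimage in $H$, as a $\Gamma$-space.
We use the following facts from \cite{CG} and \cite[Chapter 6]{Lu}.
Dimensions are additive in exact sequences, such as the Mayer--Vietoris
sequence.
The alternating sum of the $L^2$-Betti numbers of a finite complex is its
Euler characteristic.
Finally, $\|A\|=0$ if the components of the preimage of $A$ are contractible
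with infinite amenable stabilizers.
This applies to $C\cap\{\iota<\ve\}$ and to circles which are not contractible
in $M$.

\begin{lem}\label{cover}
Let $A\subseteq C$ be compact with $\iota\ge a>0$ on $A$.
Then $A$ and $C\cap\{\iota<\ve\}$ are contained in an open subset $A'$ of $C$
with $\|A'\|\le c(m,a)\vol U_1(A)$.
\end{lem}

\begin{proof}
Cover $A$ with bounded multiplicity by at most $c(m,a)\vol U_1(A)$ balls of a
fixed radius, small in terms of $m$ and $a$.
Let $A''$ be the intersection of their union with $C$.
In each ball, $\{\iota<\ve\}$ is a union of boundedly many convex sets.
Thus $A''$ and $A''\cap\{\iota<\ve\}$ have coverings by convex sets whose
nerves have at most $c(m,a)\vol U_1(A)$ simplices.
Apply the Mayer--Vietoris sequence to $A'=A''\cup(C\cap\{\iota<\ve\})$.
\end{proof}

\subsection{The argument of Otal and Rosas}
For a surface $F$ of finite type with components $F_i$, let
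$\beta(F)=\sum_i\max\{0,-\chi(F_i)\}$.
The next lemma is the topological part of \cite{OR,Se}.

\begin{lem}\label{borsuk}
Let $F$ be a compact triangulated surface, possibly with boundary.
Let $u\mapsto f_u$ be a linear map from a space $W$ with
$\beta(F)<\dim W<\infty$ to the piecewise linear functions on $F$.
Then there is a $u\ne0$ such that the fundamental group of each component of
$\{f_u\ne0\}$ has virtually abelian image in that of $F$.
\end{lem}

\begin{proof}
We may discard the components with $\chi\ge0$, and give the others hyperbolic
metrics with geodesic boundary.
Let $A$ be a nodal domain whose fundamental group has non-cyclic image.
Take a compact core of $A$, add the discs in its complement, straighten the
boundary, and let $A^*$ be the interior of the result.
Its area is a positive integer multiple of $2\pi$.
It is the image of the interior of the convex hull of the limit set of a lift
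of $A$.
Hence inclusions of cores and disjointness pass to the sets $A^*$.

Let $P_\pm(u)$ be the closure of the union of the $A^*$ with $\pm f_u>0$ on
$A$, and let $2\pi k(u)$ be the sum of the two areas.
Then $k(u)\le\beta(F)$.
Suppose that $k\ge1$ on the unit sphere of $W$, so that $P_+\ne P_-$.
For $u'$ near $u$, we have $P_\pm(u)\subseteq P_\pm(u')$, with equality if
$k(u)=k(u')$.
Thus $(P_+,P_-)$ is locally constant on each non-empty level set $S_j$ of $k$.
Choosing an order for every unordered pair $\{P_+,P_-\}$ splits $S_j$ into
relatively open sets $S_j^+$ and $S_j^-=-S_j^+$.
The odd functions $d(\cdot,S_j^-)-d(\cdot,S_j^+)$ have no common zero on the
sphere, and there are at most $\beta(F)$ of them.
This contradicts the Borsuk--Ulam theorem.
\end{proof}

\section{On the planar part of the core}

We work with a small parameter $\eta>0$, which will be fixed in terms of $m$
at the end of Section \ref{secnod}.
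The symbols $O(\cdot)$ and $o(1)$ refer to $\eta\to0$ and are uniform in
everything except $m$.
Constants denoted by $c$ may depend on $m$ and $\eta$.

\subsection{A field of planes}
For $z\in H$, let $|v|_z^2=\la v,v\ra+2\la v,z\ra^2$.
This defines a Euclidean norm on $\R^{m,1}$, and
$|v|_y\le e^{d(y,z)}|v|_z$.
By a \emph{plane} we mean a totally geodesic $2$-plane in $H$.
We attach a plane $\Pi_z$ to each $z\in C$.
Put $L=\eta^{-2}$.

A partition $\Lambda=\Lambda_-\sqcup\Lambda_+$ is a \emph{neck} if, in
suitable upper half-space coordinates,
\begin{align*}
 0\in\Lambda_-,\quad\infty\in\Lambda_+,\quad
 \max_{\Lambda_-}|\xi|=1,\quad\min_{\Lambda_+}|\xi|=e^\ell,\quad\ell\ge3L .
\end{align*}
Let $\zeta_\pm\in\Lambda_\pm$ attain the two extrema.
Both parts are closed and, since $\Lambda$ is perfect, infinite.
An element of infinite order of $\Gamma$ cannot preserve two such sets.
So $\Gamma$ acts freely on the set of necks, and we can choose the coordinates
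and the $\zeta_\pm$ equivariantly.

The \emph{middle} of the neck is $\{z\in C\mid L\le\log|z|\le\ell-L\}$.
A point $z$ of the middle is $O(e^{-L})$-close to the vertical axis and sees
$\Lambda_-$ and $\Lambda_+$ within angle $O(e^{-L})$ of two opposite
directions.
In particular, the middles of different necks are more than $20$ apart.
On the middle, let $\Pi_z$ be a plane through the axis which turns at constant
speed $O(1/L)$ as a function of $\log|z|$, starting at the plane through
$\zeta_-$ and ending at the plane through $\zeta_+$.

Any $z\in C$ sees two limit points at an angle of at least $\pi/2$.
If it sees all of $\Lambda$ within a sufficiently small angle
$\delta=\delta(m,\eta)$ of these two, then the resulting partition is a neck
whose middle contains $z$.
Hence a point $z$ outside all middles sees three limit points at mutual angles
at least $\delta$.
We let $\Pi_z$ be the plane spanned by such a triple, chosen measurably and
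equivariantly.

Let $n_z$ be the orthogonal projection of $\R^{m,1}$ onto the spacelike
subspace $\Pi_z^\perp$.
We call $z\in C$ \emph{good} if
\begin{align}
 |n_z\xi|&\le\eta|\la\xi,z\ra| &&\text{for all $\xi\in\Lambda$,}\label{g1}\\
 |n_{z'}-n_z|_z&\le\eta &&\text{for all $z'\in C$ with $d(z,z')<10$.}\label{g2}
\end{align}
By convexity, \eqref{g1} then holds for all $\xi\in C$ as well.

\begin{lem}\label{mass}
If $z\in C\subseteq H$ is not good, then $\Phi(U_1(z))\ge1/c$.
\end{lem}

\begin{proof}
If $C\cap U_{10}(z)$ lies in a middle, then $z$ is good.
Otherwise, each $z'\in U_{10}(z)$ which belongs to a middle has $\log|z'|$
within $20$ of $L$ or $\ell-L$.
Hence all the planes $\Pi_{z'}$ in \eqref{g2} are, up to an error $O(1/L)$,
spanned by triples in $\Lambda$ whose mutual angles at $z$ are at least $1/c$.

Fix $\eta$ and suppose that there is a sequence of groups for which a fixed
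point $z$ is not good, while $\Phi(U_1(z))\to0$.
Pass to a Hausdorff limit of the limit sets.
Its convex hull contains $z$, and $\Phi$ vanishes near $z$.
So this hull lies in a plane, to which the planes spanned by the above triples
converge uniformly.
Since $1/L=\eta^2$, the point $z$ is eventually good, a contradiction.
\end{proof}

Let $\ve=\eta^{1/2m}$.
A component of $\{\iota<\ve\}$ is \emph{deep} if $\inf\iota<\eta$ on it.
We set
\begin{align*}
 \tau(x)=\log\big(\ve/\iota(\pi x)\big)
\end{align*}
if $\pi x$ lies in a deep component, and $\tau(x)=0$ otherwise.
Then $\iota\ge\eta$ on $C\cap\{\tau\le100\}$.
Let $B_0$ be the closure of the set of points of $C$ which are not good, and
let $B$ consist of the points of $B_0$ within distance $10$ of
$C\cap\{\tau\le100\}$.
Finally, set
\begin{align*}
 b(x)=d(\pi x,B),
\end{align*}
with $b=\infty$ if $B$ is empty.
By \eqref{inj} and Lemma \ref{mass}, a $4$-separated subset of $B\subseteq M$
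has at most $c\V$ points.
Consequently, for each $R>0$,
\begin{align}\label{count}
 \iota\ge1/c(R)\ \text{ on $U_R(B)$}
 \quad\text{and}\quad \vol U_R(B)\le c(R)\V .
\end{align}

\subsection{A surface and its normal bundle}
Let $k(x,y)\ge0$ be a smooth radial kernel on $H$, of integral one and
supported in $d(x,y)<1$.
Apply the operation $n\mapsto\int k(x,\cdot)\,n_{\pi x}\,dx$ twice.
If $\pi y$ is within distance $6$ of a good point $z$, the result at $y$ is
$\eta$-close to $n_z$.
Let $\hat n(y)$ be its spectral projection for the eigenvalues near $1$.
The first averaging yields an $O(\eta)$-Lipschitz field, and $\pi(U_1(y))$ has
diameter $O(e^{-r(y)})$.
Therefore
\begin{align}\label{smooth}
 |\hat n-n_z|_z=O(\eta),\qquad
 |\nabla\hat n|_z+|\nabla^2\hat n|_z=O(\eta e^{-r}).
\end{align}
We define the $\Gamma$-invariant set
\begin{align*}
 F_0=\{y\in H\mid \pi y\notin B_0,\ \hat n(y)y=0\}.
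\end{align*}

\begin{lem}\label{normal}
The set $F_0$ is a smooth surface with second fundamental form $O(\eta)$.
Its unit normal vectors $\nu$ at $y$ satisfy
\begin{align}\label{flat}
 |\la\xi,\nu\ra|=O(\eta)|\la\xi,y\ra|
 \quad\text{for all $\xi\in C\cup\Lambda$.}
\end{align}
Each $x\in H$ with $d(\pi x,B_0)\ge1$ lies in exactly one normal fiber of
$F_0$, and the base point $p(x)$ of that fiber satisfies
$d(\pi x,\pi p(x))=O(\sqrt\eta)$.
\end{lem}

\begin{proof}
Let $y\in F_0$ and $z=\pi y$, and let $(e_i)$ be an orthonormal basis of
$\Pi_z^\perp$.
Near $y$, the set $F_0$ is given by the equations $\la x,\hat n(x)e_i\ra=0$.
The vectors $\hat n(y)e_i$ are tangent to $H$ at $y$ and orthonormal up to
$O(\eta)$.
By \eqref{smooth}, their first two derivatives are $O(\eta)$ in the norm
$|\cdot|_y$.
This proves the first claim and shows that they span the normal space up to
$O(\eta)$.
Now \eqref{flat} follows from \eqref{g1}, \eqref{smooth}, and \eqref{obtuse}.

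Since the principal curvatures are less than one, the normal exponential map
is a local diffeomorphism.
If $x=\cosh(s)y+\sinh(s)\nu$, then \eqref{flat} gives
\begin{align*}
 \cosh d(x,\xi)=(1+O(\eta))\cosh(s)\cosh d(y,\xi)
 \quad\text{for all $\xi\in C$.}
\end{align*}
With \eqref{obtuse}, we get $d(\pi x,\pi y)=O(\sqrt\eta)$.
The same formula bounds $s$ and $r(y)$ in terms of $r(x)$.
Hence the normal exponential map is proper over
$\{x\mid d(\pi x,B_0)>1/2\}$, and the number of preimages is constant along
the segment from $x$ to $\pi x$.
For the point $\pi x$, all base points are $o(1)$-close to $\pi x$.
There $F_0$ is a $C^2$-small graph over $\Pi_{\pi x}$, so the number is one.
\end{proof}

Note that $F_0$ may extend far beyond $C$.
Since $\sqrt\eta=o(\ve)$, the values of $b$ and $\tau$ at $x$ and at $p(x)$
differ by $o(1)$ as long as $\tau\le100$.
We will only use
\begin{align*}
 F_+=F_0\cap\{b>5,\ \tau<90\}.
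\end{align*}

\subsection{Collars}
On a deep component $T(G)$, let $h_G$ be a Busemann function of the fixed
point of $G$ or the distance to the axis of $G$, respectively.

\begin{lem}\label{collar}
On $F_+\cap\{\tau>0\}$, we have $r=O(\eta)$.
The level curve of $h_G$ in $F_0$ through a point $y$ of this set projects to
a closed curve in $M$, which is not contractible and has length
$l(y)=(1+o(1))\iota(\pi y)$.
The function $\sigma=\log(\ve/l)$ satisfies
\begin{align*}
 \sigma=\tau+o(1)\quad\text{and}\quad|\nabla\sigma|=1+o(1).
\end{align*}
\end{lem}

\begin{proof}
Consider a sequence of examples with $\eta\to0$, in upper half-space
coordinates in which $z=\pi y$ is the point $(0,1)$.
If $G$ has an axis, its distance to $z$ tends to infinity, by \eqref{inj}.
So we may assume that the fixed points of $G$ tend to $\infty$, and that the
level sets of $h_G$ tend to the horizontal horospheres.
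By \eqref{g1} and \eqref{smooth}, we may also assume that $F_0\cap U_4(z)$
converges in $C^2$ to a vertical plane $\Pi$ through $z$.

Any $\gamma\ne1$ with $d(z,\gamma z)\le2\ve$ belongs to $G$, and hence
preserves $h_G$ and $F_0$.
As it has no fixed point, it shifts each level arc near $z$ along itself by a
small amount.
Suitable powers of $\gamma$ therefore subconverge to isometries which act on
$\Pi$ as horizontal translation by any prescribed number in $[-2,2]$.
Since $z\in C$, there is a limit point $\xi$ with $|\xi|\le1$, and it tends to
the boundary of $\Pi$.
Thus the limit of $\Lambda$ contains $\infty$ and the interval $[-1,1]$ of
that boundary, and the limit of $C$ contains a neighborhood of $z$ in $\Pi$.

It follows that the outer unit normals $e$ of $C$ at $z$ become orthogonal to
$\Pi$.
Writing $y=\cosh(r)z+\sinh(r)e$, we obtain $r=O(\eta)$ from $\hat n(y)y=0$.
Since $\eta=o(\iota(z))$, the smallest shift of the level arc through $y$ is
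$(1+o(1))\iota(z)$.
The last claim follows from the first variation of length, since the level
curves have geodesic curvature $1+o(1)$ and $|\nabla h_G|=1+o(1)$ along $F_0$.
\end{proof}

We call these closed curves \emph{leaves}.
Let $S\subseteq M$ be the set $F_+\cap\{b\ge10\}$, with the points where
$\sigma>20$ removed.

\subsection{The Euler characteristic}

\begin{prop}\label{euler}
There is a subsurface $F$ of finite type, closed in $M$, with
$S\cap\{b\ge15\}\subseteq F\subseteq S$ and
\begin{align*}
 \beta(F)\le-\chi(M)+c\V .
\end{align*}
Each component of $\partial F$ is a leaf with $\sigma=20$ or lies in
$\{b\le16\}$.
\end{prop}

\begin{proof}
By \eqref{flat} with $\xi=\pi y$, the vector $\nabla r$ makes an angle
$O(\eta)$ with $F_0$ where $r\ge1/2$.
Along the gradient lines of $r|_{F_0}$ in this region, $\pi$ moves with speed
$O(\eta)\sech r$, hence by $O(\eta)$ in total.

The set $S_1=S\cap\{r\le1\}$ is compact.
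In the region $10<b<20$, it is a surface of bounded geometry, with bounds
depending on $m$ and $\eta$, whose boundary consists of the disjoint curves
$r=1$ and $\sigma=20$.
By \eqref{count}, its part with $11\le b\le19$ is covered by at most $c\V$
triangles of a triangulation of mesh less than one.
Add the triangles which meet $\{b=14\}$ to $S_1\cap\{b\ge14\}$, and let $F_1$
be a small regular neighborhood of the result in $S_1$.
Let $F$ be the union of $F_1$ and the forward gradient lines starting on
$F_1\cap\{r=1\}$.
Then $F$ retracts to $F_1$ and has the asserted position and boundary.
At most $c\V$ components of $\partial F$ are not leaves, and hence
$\|\partial F\|\le c\V$.

Let $P=p^{-1}(F)$, and let $M'$ be the closure of $M\setminus P$.
Then $P$ and $P\cap M'$ are vector bundles over $F$ and $\partial F$.
By Lemma \ref{normal}, a point with $b>17$ and $\tau=0$ is interior to $P$.
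So $\pi$ maps $M'$ into the set $A'$ which Lemma \ref{cover} associates with
$A=C\cap\{b\le17\}$.
In $L^2$-homology, the map induced by $M'\to M$ therefore has an image of
total dimension at most $\|A'\|\le c\V$.
By the Mayer--Vietoris sequence, its kernel has total dimension at most
$\|\partial F\|$.
Thus $\|M'\|\le c\V$, and the same sequence gives
\begin{align*}
 |\chi(M)-\chi(F)|\le\|M'\|+\|\partial F\|\le c\V .
\end{align*}
It remains to count the components of $F$ with $\chi>0$.
Such a component is contractible, since $F$ has negative curvature.
It has non-empty boundary, since otherwise its preimage under $p$ would be all
of $M$.
Its boundary contains no leaf.
So there are at most $c\V$ such components.
\end{proof}

A boundary leaf of $F$ which meets $\{b\ge50\}$ is the end of an annulus in
$F$, foliated by leaves with $10\le\sigma\le20$.
These annuli are pairwise disjoint, and we call them \emph{collars}.

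\section{On nodal domains}\label{secnod}

\begin{prop}\label{key}
If $\eta$ is small enough in terms of $m$, there is a
$\kappa=\kappa(m)\in(0,1]$ with the following property.
Let $W\subseteq H^1(M)$ be a space of functions vanishing on $\{b\le100\}$,
with $\beta(F)<\dim W<\infty$.
Then some non-zero $v\in W$ satisfies
\begin{align*}
 Q(v)\ge\kappa\D(v).
\end{align*}
\end{prop}

The proof occupies this section.

\subsection{Normal coordinates}
Write the points of $p^{-1}(F_+)$ as $x=\cosh(s)(y+t)$, where $y\in F_+$ and
$t$ is a normal vector at $y$ with $|t|=\tanh s$.
We give each fiber the Lebesgue measure $dt$ of the unit ball of $\R^{m-2}$
and the hemisphere metric, that is, $\sech^2s$ times its hyperbolic metric.
Let $\nabla^vw$ be the gradient of a function $w$ along the fibers, and let
$\nabla^hw$ be its horizontal derivative for the normal connection, measured
in the metric of $F_+$.

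Write $w=\bar w+w^\perp$, where $\bar w(y)$ is the mean of $w$ over the fiber.
Parallel transport preserves $dt$, so that $\nabla^hw^\perp$ has mean zero.
A fiber, with its metric and measure, is the quotient of the unit sphere in
$\R^2\times\R^{m-2}$ by the rotations of $\R^2$.
The first positive eigenvalue of that sphere is $m-1\ge2$, and hence
\begin{align}\label{fiber}
 \int(w^\perp)^2dt\le\frac12\int|\nabla^vw|^2dt .
\end{align}
The metric of $M$ is the orthogonal sum of the hyperbolic metric of the fibers
and the horizontal metric $\cosh^2(s)|(1-A_t)\,\cdot\,|^2$, where
$A_t=O(\eta)$ is the shape operator.
With $J=\det(1-A_t)$ and $k=\sech^\rho s$, this gives
\begin{align*}
 -\frac{\dive\nabla k}{k}-\rho^2
 =\rho(\rho-1)\sech^2s+\rho\tanh(s)\frac{\partial_sJ}J,
\end{align*}
where the last term is $O(\eta)\sech^2s$.
Let $v=kw$.
Up to the divergence of $v^2\nabla\log k$, the integrand of $Q(v)$ is
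therefore
\begin{align}\label{model}
 \Big((1+o(1))\big(|\nabla^vw|^2+|\nabla^hw|^2\big)
 +\big(\rho(\rho-1)+o(1)\big)w^2\Big)dt\,dy .
\end{align}
For $\xi\in\Lambda$, we have $\rho e_\xi=\nabla\log k+\nabla\vf$ with
$\vf=-\rho\log|\la y+t,\xi\ra|$.
By \eqref{flat},
\begin{align}\label{phase}
 |\nabla^v\vf|=O(\eta)\quad\text{and}\quad|\nabla^h\vf|=O(1).
\end{align}
If $X$ is a convex combination of such fields and $\vf$ the corresponding
combination of functions, then $|\nabla v-vX|^2d\vol$ equals
\begin{align}\label{gauge}
 (1+o(1))\big(|\nabla^vw-w\nabla^v\vf|^2+|\nabla^hw-w\nabla^h\vf|^2\big)dt\,dy.
\end{align}

\subsection{Choosing the function and the cuts}
Since $Q$ and $\D$ are continuous and the unit sphere of $W$ is compact, it
suffices to prove Proposition \ref{key} for spaces approximating $W$ in $H^1$.
We may thus assume that the $v\in W$ are Lipschitz with compact support and
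vanish on $\{b\le95\}$, and that the means $\bar w$ of $w=v/k$ are piecewise
linear on $F$.
To arrange the last property, approximate the means of a basis, and correct
the basis by adding $k$ times the error times a fixed bump function of $s$ of
mean one.
We choose the triangulation so that the leaves $\sigma=15$ of the collars are
subcomplexes.

Apply Lemma \ref{borsuk} to $F\cap\{r\le R\}$ with $R$ large.
We obtain a non-zero $v=kw\in W$ such that the fundamental group of each nodal
domain of $\bar w$ in $F$ has elementary image in $\Gamma$.
We now shorten each collar, and modify $\bar w$ to a function $f$ on $F_+$.

\smallskip
1) If some leaf of the collar with $14\le\sigma\le16$ contains no zero of
$\bar w$, we end the collar at this leaf.

2) Otherwise, we end it at $\sigma=15$, and set $f=|\sigma-15|\bar w$ on its
part $A$ where $14\le\sigma\le16$.
All leaves in $A$ have length $o(1)$ and contain a zero of $\bar w$.
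Hence
\begin{align}\label{wirt}
 \int_A\bar w^2\le o(1)\int_A|\nabla\bar w|^2,\qquad
 \int_A|\nabla f|^2\le(1+o(1))\int_A|\nabla\bar w|^2 .
\end{align}
Elsewhere we let $f=\bar w$.
Denote the shortened surface by $F'\subseteq F$.

Let $Z$ be the zero set of $f$ in $F'$, without those components which lie in
$\{b>80\}$ and whose lifts have diameter less than one.
Each omitted component lies in a disc in $F'$ whose boundary contains no zero
of $f$, and loops can be pushed off these finitely many discs.
Therefore the fundamental groups of the components of $F'\setminus Z$ still
have elementary image in $\Gamma$.

With distances measured in $F_+$, let $N=\{d(\cdot,Z)<2\}$ and
$\vartheta=\min\{d(\cdot,Z),\pi/2\}$.
Define
\begin{align*}
 \tilde w=f+\sin(\vartheta)w^\perp .
\end{align*}
Let $\tilde v=k\tilde w$ on $p^{-1}(N)$ and $\tilde v=v$ elsewhere.
Then $\tilde v$ is locally Lipschitz and vanishes on $p^{-1}(Z)$.
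Both $w$ and $\tilde w$ vanish over $\{b\le94\}$, so that the edge $b=5$ of
$F_+$ plays no role below.

\begin{lem}\label{elem}
The set $\{\tilde v\ne0\}$ is elementary.
\end{lem}

\begin{proof}
Let $\Omega$ be a component of its preimage in $H$.
If $\Omega\subseteq p^{-1}(F')$, then it lies over one component of the
preimage of $F'\setminus Z$, and we are done.

Points of $\Omega$ with $\tau=0$ lie over the interior of $F'$.
So any point of $\Omega$ which does not lie over that interior is mapped by
$\pi$ to some $T(G)$.
It suffices to show that only one group $G$ occurs in this way.
A path in $\Omega$ can enter or leave $p^{-1}(F')$ only over a lift of a leaf
of type 1).
The whole lift belongs to one component of the preimage of $F'\setminus Z$.
The stabilizer of this component is elementary and contains a non-trivial
element of the corresponding group $G$, hence is contained in $G$.
So the group at the exit equals the group at the entry.
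\end{proof}

\subsection{Comparing energies}
Let $X$ be the field of Lemma \ref{forms} on $\{\tilde v\ne0\}$, and set
$I=\int|\nabla\tilde v-\tilde vX|^2$.
The following integrals are taken over $p^{-1}(N)$ with respect to $dt\,dy$:
\begin{gather*}
 \cR(w)=\int|\nabla^vw|^2,\qquad
 q(w)=\cR(w)+\int|\nabla^hw|^2+\rho(\rho-1)w^2,\\
 \E(w)=q(w)+\int w^2 .
\end{gather*}
All terms are non-negative since $\rho\ge1$.
We abbreviate $\E=\E(w)$ and note that $\E(\tilde w)=O(\E)$.

The function $\tilde v$ need not have compact support.
However, $\tilde w$ is constant in each fiber for large $s$.
Cutting it off linearly on $T\le s\le2T$ changes $I$ and the integral of
\eqref{model} by amounts which tend to zero as $T\to\infty$.
For the truncated function, the divergence terms cancel in the difference of
the values of $Q$.
Hence Lemma \ref{forms} and \eqref{model} give
\begin{align}\label{e1}
 Q(v)\ge I+q(w)-q(\tilde w)-o(1)\E .
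\end{align}
We have $q(w)=q(\bar w)+q(w^\perp)$ and
$q(\tilde w)=q(f)+q(\sin(\vartheta)w^\perp)$.
Since $|\nabla\vartheta|\le1$, the Cauchy--Schwarz inequality shows that
\begin{align*}
 |\nabla^h(\sin(\vartheta)w^\perp)|^2\le|\nabla^hw^\perp|^2+(w^\perp)^2 .
\end{align*}
With \eqref{fiber} and \eqref{wirt}, it follows that
\begin{align*}
 q(w)-q(\tilde w)\ge\tfrac12\cR(w)-\cR(\tilde w)-o(1)\E .
\end{align*}
Now $\cR(\tilde w)\le\cR(w)$ by construction, and
$\cR(\tilde w)\le I+o(1)\E$ by \eqref{phase} and \eqref{gauge}.
Combining these two bounds with weights $1/4$ and $3/4$, we obtain from
\eqref{e1} that
\begin{align}\label{e2}
 Q(v)\ge\tfrac14\big(I+\cR(w)\big)-o(1)\E .
\end{align}
The error term will be absorbed by the following estimate.

\begin{lem}\label{gain}
We have $\E(\tilde w)=O(I)$.
\end{lem}

\begin{proof}
Let $y\in N$ with $b(y)\ge85$, and let $\Delta$ be the intrinsic ball of
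radius $4$ about a lift of $y$.
It is uniformly bi-Lipschitz to a hyperbolic disc, and contains a connected
subset of $Z$ of diameter at least one.
So Lipschitz functions $g$ on $\Delta$ which vanish on $Z$ satisfy the
Poincar\'e inequality $\int g^2=O(\int|\nabla g|^2)$.

On each component of $\{\tilde v\ne0\}$ in $H$, let $\vf$ be the function
belonging to $X$.
It is defined on all of $p^{-1}(\Delta)$, and we normalize it to vanish at the
center of $\Delta$.
Then $\vf=O(1)$, by \eqref{phase}.
The function $e^{-\vf}\tilde w$, extended by zero, is locally Lipschitz and
vanishes over $Z$.
Let $g$ be its $L^2$-norm on the fibers.
The Poincar\'e inequality and \eqref{gauge} give
\begin{align*}
 \int_{p^{-1}(\Delta)}\tilde w^2\,dt\,dy
 =O\Big(\int_{p^{-1}(\Delta)}|\nabla\tilde v-\tilde vX|^2\Big).
\end{align*}
Integrate over the centers $y$ in $M$.
Each point of $N$ with $b\ge94$ is covered by a set of centers whose area is
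bounded from below, and each point is covered by a set of centers whose area
is bounded from above.
Thus $\int_{p^{-1}(N)}\tilde w^2=O(I)$.
The derivatives of $\tilde w$ are then bounded by \eqref{phase} and
\eqref{gauge}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
By \eqref{e1} and Lemma \ref{gain},
\begin{align*}
 q(w)\le Q(v)+O(I)+o(1)\E .
\end{align*}
By \eqref{fiber}, \eqref{wirt}, and Lemma \ref{gain},
\begin{align*}
 \int w^2\le\int f^2+\tfrac12\cR(w)+o(1)\E\le O(I+\cR(w))+o(1)\E .
\end{align*}
Adding these inequalities and using \eqref{e2}, we get
$\E\le c_0Q(v)+o(1)\E$ with $c_0=c_0(m)>0$.
We now fix $\eta$ so small that the last term is at most $\E/2$.
Then $Q(v)\ge0$ and, by \eqref{e2} again, $\E+I=O(Q(v))$.

Outside $p^{-1}(N)$, we have $v=\tilde v$, and the contribution to $\D(v)$ is
at most $I$, by \eqref{klein}.
On $p^{-1}(N)$, it is at most $\int|Dv|^2$.
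This is $O(\E)$ by \eqref{phase} and \eqref{gauge}, since $Y$ is pointwise a
convex combination of the $\rho e_\xi$.
\end{proof}

\section{Counting small eigenvalues}

From now on $\eta$ is fixed, and the constants $c$ depend only on $m$.
We first dispose of the region near $B$.

\begin{lem}\label{neumann}
For each $\delta>0$, there are a measurable set $K\supseteq\{b\le102\}$ and a
subspace of $H^1(M)$ of codimension at most $c(\delta)\V$ on which
\begin{align*}
 \int_K\sech^2(r)u^2\le\delta\int_K|Du|^2 .
\end{align*}
\end{lem}

\begin{proof}
For $R\ge1$, the set $K_1=\{b\le102,\ r\ge R\}$ is a union of rays normal to
$C$.
Along each of them, the ratio of the volume element to $\cosh^{m-1}r$ varies
by a factor bounded in terms of $m$.
The function $w=\cosh^\rho(r)u$ satisfies $|\nabla w|=\cosh^\rho(r)|Du|$ and
\begin{align*}
 w(r)^2\le2\int_R^{R+1}w^2+2(r-R+1)\int_R^\infty(\partial_rw)^2 .
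\end{align*}
Multiplying by $\sech^2r$ and integrating, we obtain
\begin{align*}
 \int_{K_1}\sech^2(r)u^2
 \le ce^{-2R}\int_{K_1}|Du|^2+c\int_{K_1\cap\{r\le R+1\}}u^2 .
\end{align*}
Choose $R$ with $ce^{-2R}\le\delta/2$.
By \eqref{count}, we can cover $\{b\le102,\ r\le R+1\}$ with bounded
multiplicity by at most $c(\delta)\V$ embedded balls, of a radius which
depends only on $m$ and $\delta$.
Let $K_2$ be their union and $K=K_1\cup K_2$.
On each ball, we require $u$ to be orthogonal to the Neumann eigenfunctions
with eigenvalue at most $\mu$.
Then
\begin{align*}
 \mu\int_{K_2}u^2\le c\int_{K_2}|\nabla u|^2
 \le2c\int_{K_2}|Du|^2+\rho^2u^2 .
\end{align*}
The claim follows if $\mu$ is large in terms of $m$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{neumann} with $\delta=\kappa/(4\rho^2+4)$, and let
$d\le c\V$ be the codimension of the resulting subspace.
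By Proposition \ref{euler}, it suffices to show that
$N(\lambda_0)\le\beta(F)+d$.
If this fails, the subspace contains a space $W$ of dimension $\beta(F)+1$
which consists of finite sums of eigenfunctions with small eigenvalues.
These functions are real analytic and satisfy $Q\le0$.

Let $\theta$ be $0$ where $b\le100$, be $\pi/2$ where $b\ge102$, and be linear
in $b$ in between.
Then $|\nabla\theta|\le\sech r$.
For $u\in W$, put $u_1=\sin(\theta)u$ and $u_2=\cos(\theta)u$.
There is a non-zero $u\in W$ with $Q(u_1)\ge\kappa\D(u_1)$.
Indeed, this is trivial if $u\mapsto u_1$ has a kernel, and it follows from
Proposition \ref{key} otherwise.
We have
\begin{align*}
 Q(u)=Q(u_1)+Q(u_2)-\int|\nabla\theta|^2u^2,\qquad
 |Du_1|^2+|Du_2|^2\ge|Du|^2 .
\end{align*}
Using Lemma \ref{forms} for $u_2$ and the inequality
$(x-y)_+^2\ge x^2/2-y^2$ for $x,y\ge0$, we conclude that
\begin{align*}
 0\ge Q(u)\ge\frac\kappa2\int_K|Du|^2-(\rho^2+1)\int_K\sech^2(r)u^2
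 \ge\frac\kappa4\int_K|Du|^2 .
\end{align*}
By Lemma \ref{neumann}, $u$ vanishes on $K$.
If $B\ne\emptyset$, then $K$ has interior points, and $u=0$ by analyticity.
This is a contradiction.

If $B=\emptyset$, then $u=u_1$ and hence $\D(u)=0$.
So $w=\cosh^\rho(r)u$ satisfies $|\nabla w|\le\rho\sech(r)|w|$.
Therefore $w$ has no zeros, and $\log|w|$ varies by a bounded amount along
each ray normal to $C$.
Since there are good points, $C\ne M$.
The volume element grows like $\cosh^{m-1}r$ along the rays, and hence $u$ is
not square-integrable.
This is again a contradiction.
\end{proof}

\section{On the case of equality}

We prove Theorem \ref{sharp} by raising the rank of the cusps of a Fuchsian
group.
Let $\Sigma=\Gamma_0\backslash\Pi$ be an oriented hyperbolic surface of finite
area, where $\Pi\subseteq H$ is a plane and $\Gamma_0$ acts trivially on
$\Pi^\perp$.
Fix a non-empty set of its cusps and a large number $L$, unrelated to the
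earlier one.

At each lift of a chosen cusp, use coordinates
$(x,a,y)\in\R\times\R^{m-2}\times\R_+$ in which $\Pi=\{a=0\}$ and the cusp
group is generated by $x\mapsto x+1$.
The horodiscs $\{y>1\}\subseteq\Pi$ are pairwise disjoint.
The region $\max_i|a_i|\ge L/2$ projects orthogonally into the horodisc
$\{y\ge L/2\}$, so that these regions are disjoint as well.
Remove their interiors from $H$, call the remainder $P$, and identify opposite
faces of $\Gamma_0\backslash P$ by the translations $a_i\mapsto a_i+L$.
By Poincar\'e's polyhedron theorem, the result $M(\Sigma,L)$ is a complete,
geometrically finite hyperbolic manifold, and the ideal points of $P$ outside
$\partial\Pi$ are not limit points.
Up to homotopy, $M(\Sigma,L)$ arises from $\Sigma$ by attaching tori along
circles.
Its Euler characteristic is therefore $\chi(\Sigma)$.

\begin{lem}\label{small}
As $L\to\infty$, we have $\V(M(\Sigma,L))\to0$, uniformly over all $\Sigma$ of
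given area.
\end{lem}

\begin{proof}
For $z\in\Pi$, let $g(z)$ be the largest of the heights $y$ of $z$ with
respect to the lifts of the chosen cusps.
Fix a small $\delta>0$, and let $n$ be the projection onto $\Pi^\perp$.
A limit point outside $\partial\Pi$ has the form $\xi=z'+\nu$, with $\nu$ a
unit normal of $\Pi$ and $g(z')\ge L/2$.
If $g(z)\le3\delta L$, then $\cosh d(z,z')\ge1/(12\delta)$, and hence
\begin{align*}
 |n\xi|\le12\delta|\la\xi,z\ra|\quad\text{for all $\xi\in C\cup\Lambda$.}
\end{align*}
Since $\Pi\subseteq C$, weak continuity gives $\Phi(U_2(z))\le\omega(\delta)$,
where $\omega(\delta)\to0$ as $\delta\to0$.
Integrating over $z$, we see that the part of the core over
$\{g\le\delta L\}$ has $\Phi$-mass at most
$\omega(\delta)\operatorname{area}(\Sigma)$.

In the coordinates of a chosen cusp, the finite limit points have $a$ within
distance one of $L\Z^{m-2}$.
Hence the points $(x,a,y)$ of $C\cap P$ satisfy $y\ge|a|-1$.
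The rest of the core, where $|a|^2+y^2\ge\delta^2L^2$ for some cusp, thus lies
in the regions $y\ge\delta L/3$ once $L$ is large.
The $1$-neighborhood of each of these has volume at most
$cL^{m-2}(\delta L)^{1-m}$.
By the local Steiner formula, this bounds its $\Phi$-mass up to a constant.
Let $L\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Sigma_\ell$ be a sphere with $k+2$ cusps, obtained by gluing a chain of
$k$ pairs of pants along geodesics of length $\ell$.
Each pair of pants contains a cusp.
We choose all cusps and, by Lemma \ref{small}, fix $L$ such that
$M_\ell=M(\Sigma_\ell,L)$ satisfies $\V(M_\ell)<\min\{v,1/c(m)\}$ for all
$\ell$.
By Theorem \ref{main}, $M_\ell$ has at most $k$ small eigenvalues.

As $\ell\to0$, the $i$-th pair of pants converges to a sphere $\Sigma^i$ with
three cusps.
Form $M^i=M(\Sigma^i,L)$ with respect to those cusps which come from
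$\Sigma_\ell$.
Its group is non-elementary and has a cusp of rank $m-1$, so that its critical
exponent is greater than $\rho$ \cite{Be,DOP}.
By Sullivan's formula \cite{Su}, the spectrum of $M^i$ begins below $\rho^2$.
Choose $u_i\in C_c^\infty(M^i)$ with $Q(u_i)<0$.

After truncating the other cusps arbitrarily far out, the $\Sigma^i$ embed
disjointly into $\Sigma_\ell$ for small $\ell$, with distortion tending to one
and isometrically on the regions $y\ge L/2$ of the chosen cusps.
Extended by the identity on $\Pi^\perp$, these maps embed neighborhoods of the
supports of the $u_i$ disjointly into $M_\ell$, again with distortion tending
to one.
Thus $Q$ is negative on a space of dimension $k$ if $\ell$ is small.
The spectrum of $M_\ell$ below $\lambda_0$ is discrete \cite{LP,BP21}, and so
$N(\lambda_0)=k$.
\end{proof}

\end{document}
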